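\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Wu}{\mathrm{Wu}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}

\begin{document}

\title[Simply connected six-manifolds with $T^3$-actions]{An Orlik-Raymond type classification of all simply connected six-dimensional manifolds with effective $T^3$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed simply connected $6$-manifolds admit an effective smooth $T^3$-action, with no assumption on cohomology, isotropy groups or fixed points.
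They are the connected sums of $S^6$ or a quasitoric manifold with $S^4$-bundles over $S^2$, copies of $S^3\times S^3$ and copies of the spun Wu manifold, subject to explicit conditions on the numbers of summands.
We also show that Kuroki's equivariant decomposition holds exactly when $b_3=0$, that it has an extension to all locally standard torus manifolds in this class, and that for $b_3=2$ there are already indecomposable actions realizing every knot group.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A {\it torus manifold}, in the sense of Hattori and Masuda \cite{HM}, is a closed connected oriented $2n$-manifold carrying an effective $T^n$-action with at least one fixed point.
The basic examples are the {\it quasitoric manifolds} of Davis and Januszkiewicz \cite{DJ}, for which the action is locally standard and the orbit space is a simple polytope.
In this paper all manifolds and actions are smooth, and coefficients are integral unless indicated.

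Orlik and Raymond \cite{OR} proved that a closed simply connected $4$-manifold with an effective $T^2$-action is a connected sum of copies of $S^4$, $\pm\C P^2$ and $S^2\times S^2$.
In that dimension the orbit space is always a disk and there is no nontrivial finite isotropy.
McGavran \cite{Mc} observed that both properties fail for $T^3$-actions on simply connected $6$-manifolds.
He gave sufficient conditions for such a manifold to be spin with torsion-free homology, and computed Wall's invariants under those conditions.
Actions with orbit space $D^3$ were studied by McGavran and Oh \cite{MO}, and $T^4$-actions by Oh \cite{Oh}.
Using a rigidity theorem of Wiemeler \cite{Wi1}, Kuroki obtained the following analogue of the Orlik-Raymond theorem.

\begin{theorem}[Kuroki \cite{Ku}]
\label{kuroki}
Up to equivariant diffeomorphism, every simply connected $6$-dimensional torus manifold with $H^{odd}=0$ is either $S^6$ with a linear action, or an equivariant connected sum, at fixed points, of quasitoric manifolds and $S^4$-bundles over $S^2$.
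\end{theorem}

Two questions remain: (1) which manifolds occur when the hypothesis $H^{odd}=0$ is removed; (2) how much of the equivariant statement survives.
We answer the first completely, and we do not assume that there is a fixed point.

There are two linear $S^4$-bundles over $S^2$, the product and the non-spin bundle $S^2\tw S^4$.
Let $\Wu=SU(3)/SO(3)$ be the Wu manifold, let $\Wu_0$ be the complement of an open disk in it, and put
\[
W=\partial(\Wu_0\times D^2).
\]
This {\it spun Wu manifold} is a simply connected rational homology $6$-sphere with $H_2(W)=\Z_2$.
We consider the manifolds
\begin{equation}
\label{form}
X\,\#\,S_1\#\cdots\#S_a\,\#\,c\,(S^3\times S^3)\,\#\,v\,W\qquad (a,c,v\ge 0),
\end{equation}
where $X$ is $S^6$ or a $6$-dimensional quasitoric manifold, and each $S_i$ is a linear $S^4$-bundle over $S^2$.
Our main theorem is the following.

\begin{theorem}
\label{main}
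Let $M$ be a closed simply connected $6$-manifold.
\begin{enumerate}
\item $M$ admits the structure of a torus manifold if and only if it is diffeomorphic to a manifold \eqref{form} with
\[
c\le a\quad\text{and}\quad v\le\max\{c-1,0\}.
\]
\item $M$ admits an effective $T^3$-action without fixed points if and only if it is diffeomorphic to a manifold \eqref{form} with
\[
X=S^6,\quad c=a+1\quad\text{and}\quad v\le c+1.
\]
\end{enumerate}
The numbers $a,c,v$ and the diffeomorphism type of $X$ are determined by $M$.
These data, together with whether or not $M$ is spin, determine $M$ up to diffeomorphism.
\end{theorem}

As in Theorem \ref{kuroki}, quasitoric manifolds serve as building blocks, and we do not classify them among themselves.
Theorem \ref{main} is a statement about diffeomorphism types. The next theorem, which addresses the second question, explains why.

\begin{theorem}
\label{equiv}
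Let $T^3$ act effectively on a closed simply connected $6$-manifold $M$.
\begin{enumerate}
\item The conclusion of Theorem \ref{kuroki} holds for $M$ if and only if $b_3(M)=0$.
\item If $M$ is a locally standard torus manifold, then it is an equivariant connected sum, along $2$-dimensional orbits, of manifolds as in Theorem \ref{kuroki}, copies of $S^5\times S^1$, and fixed point free manifolds with orbit space $S^2\times[0,1]$.
\end{enumerate}
On the other hand, the following holds.
\begin{enumerate}
\setcounter{enumi}{2}
\item For every knot $J\subset S^3$, the manifold $(S^2\tw S^4)\#(S^3\times S^3)$ has a torus manifold structure whose space of free orbits has fundamental group $\pi_1(S^3\setminus J)$, and which is not a nontrivial equivariant connected sum at fixed points.
\end{enumerate}
\end{theorem}

\begin{remark}
Several ingredients have predecessors.
The local structure of cohomogeneity three torus actions, including the trivalent vertices with isotropy $\Z_2\times\Z_2$, is described by Galaz-Garc\'{\i}a and Searle \cite{GS} and by Escher and Searle \cite{ES}.
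Lemma \ref{forest} is a variant of a lemma of Montgomery and Yang \cite[Lemma 2.3]{MY}.
Lemma \ref{pieces} is modelled on the combinatorial part of \cite{Ku}, although the proof of Theorem \ref{main} does not use Theorem \ref{kuroki}.
For sums along orbits see Gozzi \cite{Go}.
Knotted singular sets of circle actions on $4$-manifolds appear in the work of Fintushel \cite{Fi} and Pao \cite{Pa}.
\end{remark}

The paper is arranged as follows.
Section \ref{sect2} describes the orbit space, and Section \ref{sect3} computes the homology of $M$ from it.
Section \ref{sect4} gives a criterion for a manifold to have the form \eqref{form}, and Section \ref{sect5} constructs actions.
In Section \ref{sect6} we extract $X$ from the fixed points.
Theorems \ref{main} and \ref{equiv} are proved in Sections \ref{sect7} and \ref{sect8}.
In outline, simple connectivity forces certain graphs of finite isotropy to be forests, and this leaves only $\Z_2$-torsion in homology.
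A localization formula with finite coefficients then shows that $M$ is bordant to $X$ over $K(H_2(M),2)$, and surgery theory turns this into a diffeomorphism with \eqref{form}.

\section{Orbit spaces of six-dimensional $T^3$-manifolds}
\label{sect2}

Put $T=T^3$ and $\Lambda=\pi_1(T)=H_2(BT)$.
The character group of an abelian group $H$ is written $\widehat H$, and the Borel construction of a $T$-space $Y$ is written $Y_T$.
In Sections \ref{sect2}, \ref{sect3} and \ref{sect6}, $M$ is a closed, simply connected, oriented $6$-manifold with an effective $T$-action, and $\pi:M\to Q=M/T$ is the orbit map.

\subsection{Slice representations}

\begin{lemma}
\label{slices}
For an effective $T$-action on a connected oriented $6$-manifold, the isotropy group $H$ and the slice representation $V$ of an orbit are of one of the following types, where $m,n\ge1$:
\[
\begin{array}{llll}
 & H & V & V/H\\
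(1) & T^3 & \C^3 & \R_+^3\\
(2) & T^2 & \C^2\oplus\R & \R_+^2\times\R\\
(3) & \Z_m\times S^1\subset T^2 & \C^2 & (\C/\Z_m)\times\R_+\\
(4) & \{t_1^m=t_2^n\}\subset T^2 & \C^2 & \text{the cone over } S^2\\
(5) & \Z_m & \C\oplus\R & (\C/\Z_m)\times \R\\
(6) & \Z_2\times\Z_2\subset SO(3) & \R^3 & \text{the cone over } S^2.
\end{array}
\]
\end{lemma}

\begin{proof}
Let $d=\dim H$. Then $\dim V=3+d$, and $H$ acts on $V$ faithfully and preserves orientation.
The part of $V$ on which the identity component acts nontrivially is a sum of at least $d$ complex characters of $H$.
For $d=3$ and $d=2$ this gives (1) and (2).
For $d=1$ the rest of $V$ is zero or a plane on which $H$ acts by rotations. So $H$ is the kernel of a nontrivial character of the standard $T^2\subset SO(4)$, which gives (3) and (4).
For $d=0$, $H$ is a finite abelian subgroup of $SO(3)$.
\end{proof}

We call orbits of type (4) {\it special}, with parameters $(m,n)$, and orbits of type (6) {\it Klein orbits}. Both are isolated. We put
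\[
s=\text{the number of special orbits},\qquad v=\text{the number of Klein orbits}.
\]
By Lemma \ref{slices}, $Q$ is a compact topological $3$-manifold whose boundary consists of the orbits of types (1), (2) and (3).
It is simply connected because $T$ is connected \cite[II.6.3]{Br}.
Hence $\partial Q$ is a disjoint union of $2$-spheres. Let $\beta\ge0$ be their number.

\subsection{Facets and the characteristic function}

The orbits of types (1) and (2) form a subset $\Gamma\subset\partial Q$.
It is a disjoint union of $k$ connected trivalent graphs $\Gamma_1,\dots,\Gamma_k$ and of $l$ circles.
Its vertices are the fixed points, so there are $\chi(M)$ of them.

A {\it facet} is the closure of a component of $\partial Q\setminus\Gamma$. Let $\F$ be the set of facets and $f=|\F|$.
For $F\in\F$, the preimage $M_F=\pi^{-1}(F)$ is a connected closed submanifold of codimension two fixed by a circle $T_F\subset T$.
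We choose a generator $\lambda_F\in\Lambda$ of $\pi_1(T_F)$, and orient the normal bundle of $M_F$ so that $\lambda_F$ acts with weight $1$.
The vectors $\lambda_F$ of the three facets at a vertex form a basis of $\Lambda$, and those of the two facets along an edge or circle of $\Gamma$ are part of a basis.
In particular these facets are distinct, and each facet is an embedded compact subsurface of a sphere.

A connected trivalent graph with $n$ vertices divides a sphere into $n/2+2$ regions. Therefore
\begin{equation}
\label{facets}
f=\beta+l+k+\chi(M)/2 .
\end{equation}

\subsection{The singular graph}

Let $\Sigma\subset Q$ consist of the orbits of types (4) and (6), and those of types (3) and (5) with $m\ge2$.
It is a finite graph, a priori with circle components.
The open edges consist of orbits of type (5), and an edge $e$ is labelled by the order $m_e$ of its isotropy group $H_e$.
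At a vertex of type (3) there is one edge, labelled $m$.
At a special vertex there are two edges, labelled $m$ and $n$, except that an edge labelled $1$ is omitted.
At a Klein vertex there are three edges, all labelled $2$.

For a prime $p$, let $\Sigma_p$ be the union of the closed edges whose labels are divisible by $p$.
Coning off each boundary sphere of $Q$ gives a closed simply connected $3$-manifold $Q^+$.
Joining the endpoints of $\Sigma_p$ on each sphere to the cone point gives a graph $\Sigma_p^+\subset Q^+$.

\begin{lemma}
\label{forest}
For every prime $p$, the graph $\Sigma_p^+$ is a forest.
\end{lemma}

\begin{proof}
Suppose that it contains a simple closed curve $C$, and put $M'=M\setminus\pi^{-1}(C\cap Q)$.
The group $H_1(Q^+\setminus C)\cong\Z$ is generated by a meridian of $C$. Consider
\[
\pi_1(M')\longrightarrow H_1(Q^+\setminus C)\longrightarrow\Z_p .
\]
This map is onto, because a small meridian consists of free orbits and lifts to a loop.
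On the other hand, $M\setminus M'$ is the union of the codimension two submanifolds over the open edges $e$ of $C$ and of finitely many orbits of codimension at least three.
Since $\pi_1(M)=1$, the meridians of these submanifolds normally generate $\pi_1(M')$.
Such a meridian maps to $\pm m_e\in\Z$, hence to $0\in\Z_p$. This is a contradiction.
\end{proof}

\section{Homology computed from the orbit space}
\label{sect3}

The homotopy sequence of $M\to M_T\to BT$ shows that $M_T$ is simply connected and gives a split exact sequence
\begin{equation}
\label{borel}
0\longrightarrow H_2(M)\longrightarrow H_2(M_T)\longrightarrow\Lambda\longrightarrow0 .
\end{equation}
We view $w_2(M)$ and its equivariant version $w_2^T$ as homomorphisms from $H_2(M)$ and $H_2(M_T)$ to $\Z_2$.

\begin{proposition}
\label{homology}
The torsion subgroup of $H_2(M)$ is $\Z_2^{\,v}$, and $w_2(M)$ is nonzero on it if $v>0$.
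Moreover $b_3(M)=2c$, where
\begin{equation}
\label{cformula}
c=2\beta+s+l+k-3 .
\end{equation}
\end{proposition}

\begin{proof}
We use the Leray spectral sequence $E_2^{i,j}=H^i(Q;\HH^j)\Rightarrow H_T^{i+j}(M)$ of $M_T\to Q$.
The stalk of $\HH^j$ at an orbit with isotropy $H$ is $H^j(BH)$.
Thus $\HH^0=\Z$, $\HH^1=0$, and $\HH^2$ has stalks $\widehat H$.
Except at Klein orbits, $H$ is the product of a torus and a cyclic group, so that $H^3(BH)=0$.
Hence $\HH^3$ is the sum of $v$ skyscraper sheaves with stalk $H^3(B\Z_2^2)=\Z_2$.

\smallskip
{\it Step 1: the cohomology of $\HH^2$.}
Restricting characters to the circles $T_F$ gives an exact sequence
\[
0\longrightarrow\KK\longrightarrow\HH^2\longrightarrow\bigoplus_{F\in\F}\Z_F\longrightarrow0,
\]
where $\Z_F$ is the constant sheaf on the closed set $F$.
The sheaf $\KK$ is supported on $\Sigma$. Its stalk is $\widehat{\Z}_m$ in type (3) and $\widehat H$ in types (4), (5) and (6).
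By Lemma \ref{forest}, $\Sigma$ has no circle components and no loops.
So $H^*(Q;\KK)$ is the cohomology of the two-term complex
\[
\delta:\bigoplus_{y\text{ vertex}}\KK_y\longrightarrow\bigoplus_{e\text{ edge}}\widehat H_e
\]
given, up to signs, by restriction of characters.
At a vertex of type (3) or (4), $\KK_y$ maps onto the sum of the groups of the incident edges. In type (4) this is the surjection $\Z^2/\Z(m,-n)\to\Z_m\oplus\Z_n$.
At a Klein vertex the image is the subgroup of $\Z_2^3$ with coordinate sum zero.

We claim that $\delta$ is onto.
If not, some nonzero homomorphism $\bigoplus\widehat H_e\to\Z_p$ kills its image.
The edges on which this homomorphism is nonzero lie in $\Sigma_p$ and have only Klein vertices as ends. At each Klein vertex they include all three edges or none.
So they form a trivalent graph, which contains a cycle, contrary to Lemma \ref{forest}.

Thus $H^i(Q;\KK)=0$ for $i>0$, and $H^0(Q;\KK)$ has rank $s$. It follows that
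\[
\operatorname{rank}E_2^{0,2}=s+f,\qquad E_2^{1,2}\cong\bigoplus_{F}H^1(F).
\]
In particular $E_2^{1,2}$ is torsion-free.

\smallskip
{\it Step 2: $E_\infty^{3,0}=0$, and $H^2_T(M)$ has rank $\beta-1+s+f$.}
If $\beta\ge1$, this holds because $H^2(Q)=\Z^{\beta-1}$ and $H^3(Q)=0$.
Let $\beta=0$, so that $Q$ is a homotopy $3$-sphere.
If $s=0$, no $\Sigma_p$ has a leaf, so $\Sigma=\emptyset$. Then $M$ is a principal bundle over $Q$, necessarily $Q\times T$, which is not simply connected.
Hence there is a special orbit.
Let $B=D(V)/H$ be a ball around it.
The generator of $H^3(Q)=\Z$ comes from $H^3(B,\partial B)$, so its pullback to $M_T$ factors through $H^3_H(D(V),S(V))$. This group vanishes since $\dim V=4$.
Therefore $d_3:E_3^{0,2}\to E_3^{3,0}=\Z$ is onto. As $H^2(Q)=0$, both claims follow.

By \eqref{borel}, $b_2(M)=\beta+s+f-4$.
Combining this with \eqref{facets} and $\chi(M)=2+2b_2(M)-b_3(M)$ gives \eqref{cformula}.
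Moreover, $H_T^3(M)$ is an extension of a subgroup of $E_2^{0,3}=\Z_2^{\,v}$ by the torsion-free group $E_2^{1,2}$.
So the torsion of $H_2(M_T)$, which is that of $H_2(M)$, has order at most $2^v$.

\smallskip
{\it Step 3: torsion classes.}
A point of a Klein orbit $y$ gives a map $BH\to M_T$.
Let $\kappa_y\in H_2(M_T)$ be the image of the generator of $H_2(BH)=\Z_2$.
Let $\alpha_1,\alpha_2,\alpha_3$ be the nonzero elements of $H^1(BH;\Z_2)$. For $i\ne j$, the class $\alpha_i\alpha_j$ takes the value $1$ on this generator.
Since $w_2(V)=\sum_{i<j}\alpha_i\alpha_j$, we have $w_2^T(\kappa_y)=1$.

For an edge $e$ labelled $2$, the preimage of the closed edge is a closed invariant submanifold of codimension two.
Let $\tau_e\in H_T^2(M;\Z_2)$ be its Thom class.
If $y$ is an end of $e$, then $\tau_e$ restricts to some $\alpha_i\alpha_j$ with $i\neq j$, so $\tau_e(\kappa_y)=1$. Otherwise $\tau_e(\kappa_y)=0$.
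In the forest $\Sigma_2$ there is a path from $y$, through Klein vertices, to a vertex of another type.
The sum of the $\tau_e$ along this path is $1$ on $\kappa_y$ and $0$ on every other $\kappa_{y'}$.
Hence the $\kappa_y$ span a subgroup $\Z_2^{\,v}$, which by Step 2 is the whole torsion subgroup.
\end{proof}

\begin{corollary}
\label{bound}
We have $v\le c+1$. If $M^T\ne\emptyset$, then $v\le\max\{c-1,0\}$.
\end{corollary}

\begin{proof}
Let $v>0$. The forest $\Sigma_2^+$ has at least $v$ vertices of degree three, hence at least $v+2$ leaves.
Each leaf is a special orbit or a cone point, so $s+\beta\ge v+2$.
By \eqref{cformula}, $c\ge v-1+\beta+k$.
If there is a fixed point, then $\beta\ge1$ and $k\ge1$.
\end{proof}

\section{Basic six-dimensional manifolds}
\label{sect4}

\subsection{The $6$-sphere and quasitoric manifolds}
\label{sect4.1}

We recall some facts from \cite{DJ} and \cite[Chapter 7]{BP}.
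Let $\mathcal G$ be the set of facets of a simple $3$-polytope, labelled by vectors $\lambda_F\in\Lambda$ which form a basis at each vertex.
These data come from a smooth quasitoric manifold $X$.
It is simply connected, $H^*(X)$ is torsion-free and generated by $H^2(X)$, and the Thom classes of the submanifolds over the facets form a basis of $H_T^2(X)$. Dually,
\begin{equation}
\label{RG}
H_2(X_T)=\Z^{\mathcal G},\qquad H_2(X)=R(\mathcal G):=\ker\bigl(\Z^{\mathcal G}\to\Lambda,\ F\mapsto\lambda_F\bigr).
\end{equation}
The sphere $S^6\subset\C^3\oplus\R$ has three facets and two vertices, its graph $\Gamma$ is a theta graph, and \eqref{RG} holds for it too.

The oriented connected sum of two $6$-dimensional torus manifolds is again a torus manifold.
Indeed, all tangential representations at fixed points agree up to automorphisms of $T$, and conjugating one coordinate of $\C^3$ reverses the orientation. So after reparametrizing one action, the sum can be formed equivariantly.
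If both summands are quasitoric, so is the sum, its orbit space being the connected sum of the polytopes.

\subsection{Sphere bundles and the spun Wu manifold}

Both $S^4$-bundles over $S^2$ are torus manifolds, being of the form $S(L_1\oplus L_2\oplus\R)$ for complex line bundles $L_i$.
Recall that $\Wu$ is simply connected, with $H_2(\Wu)=\Z_2$ and $w_2\ne0$.

\begin{lemma}
\label{null}
The manifold $W$ is simply connected, with $H_2(W)=\Z_2$, $w_2(W)\ne0$ and $b_3(W)=0$.
If $Y$ is $W$, $S^3\times S^3$ or an $S^4$-bundle over $S^2$, then $Y$ has an orientation reversing diffeomorphism, and every map $Y\to K(G,2)$ is null-bordant, for any abelian group $G$.
\end{lemma}

\begin{proof}
We have $Y=\partial Z$, where $Z$ is $\Wu_0\times D^2$, $S^3\times D^4$ or a $D^5$-bundle over $S^2$. A reflection of the disks reverses the orientation.
Since $H^i(Z)=0$ for $i\ge4$, we have $H_i(Z,Y)=0$ for $i\le3$.
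So $H_2(Y)\cong H_2(Z)$, compatibly with $w_2$, and every map $Y\to K(G,2)$ extends over $Z$.
Finally, $W=(\Wu_0\times S^1)\cup(S^4\times D^2)$ is simply connected, and $\chi(W)=2\chi(\Wu_0)=2$.
\end{proof}

\subsection{Recognizing the connected sums}

For a closed oriented $6$-manifold $Y$ and a map $u:Y\to K(G,2)$, define the bordism invariants
\[
\mu(Y,u)=u_*[Y]\in H_6(K(G,2)),\qquad \rho(Y,u)=u_*(p_1(Y)\cap[Y])\in H_2(K(G,2))=G .
\]
For simply connected $Y$ we identify $u$ with a homomorphism $H_2(Y)\to G$.
We use the following two results.

\begin{theorem}[Wall \cite{Wa}, Jupp \cite{Ju}]
\label{jupp}
Two closed simply connected oriented $6$-manifolds with torsion-free homology are diffeomorphic if they have the same $b_3$ and there is an isomorphism of their groups $H^2$ preserving the triple cup product, $w_2$, and the linear form given by $p_1$.
\end{theorem}

\begin{theorem}[Kreck {\cite[Theorem D]{Kr}}]
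\label{kreck}
Two closed simply connected $6$-manifolds with the same Euler characteristic and the same normal $2$-type are diffeomorphic if they admit bordant normal $2$-smoothings.
\end{theorem}

The next proposition is within the scope of Zhubr's general classification \cite{Zh}. We give a direct proof.

\begin{proposition}
\label{recognize}
Let $M$ be a closed simply connected oriented $6$-manifold with $b_3(M)=2c$.
Assume that $G=H_2(M)$ has torsion subgroup $\Z_2^{\,v}$, on which $w_2(M)$ is nonzero if $v>0$.
Let $X$ be $S^6$ or quasitoric, and let $\varphi:H_2(X)\to G$ be a split injection with
\begin{equation}
\label{match}
w_2(M)\circ\varphi=w_2(X),\qquad\mu(X,\varphi)=\mu(M,\mathrm{id}),\qquad\rho(X,\varphi)=\rho(M,\mathrm{id}).
\end{equation}
Then $M$ is diffeomorphic to \eqref{form} with $a=b_2(M)-b_2(X)$.
Here all the $S_i$ are twisted if $v=0$, $X$ is spin and $M$ is not spin. In every other case all the $S_i$ are trivial.
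\end{proposition}

\begin{proof}
Let $Y$ be the indicated connected sum, and write $G=\varphi(H_2(X))\oplus\Z^a\oplus\Z_2^{\,v}$.
Choose a basis of $\Z_2^{\,v}$ on each element of which $w_2=1$.
If $v>0$ or $X$ is not spin, we can add elements of the other two summands to the basis vectors of $\Z^a$ so that $w_2$ vanishes on them.
Otherwise, $w_2$ is either zero or equal to $1$ on each vector of a suitable basis of $\Z^a$.
So $\varphi$ extends to an isomorphism $\psi:H_2(Y)\to G$ preserving $w_2$.
By Lemma \ref{null}, $(Y,\psi)$ is bordant to $(X,\varphi)$. Hence $(Y,\psi)$ and $(M,\mathrm{id})$ have the same $\mu$ and $\rho$.
If $v=0$, we conclude by Theorem \ref{jupp}.

Let $v>0$. Choose $g\in G$ of order two with $w_2(g)=1$, put $A=\ker w_2$, and let $q:G\to A$ be the projection along $g$.
Then $(q,w_2):G\to A\oplus\Z_2$ is an isomorphism, and $\pi_3(BSO)=0$.
So $q$ and $q\psi$, together with the normal Gauss maps, are normal $2$-smoothings of $M$ and $Y$ in $K(A,2)\times BSO$.
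By Theorem \ref{kreck}, it suffices to show that $\mu$ and $\rho$ detect all elements of $\Omega_6^{SO}(K(A,2))$.

We have $\Omega_i^{SO}=0$ for $i=1,2,3,6$, and $K(A,2)$ is simply connected.
By the Atiyah-Hirzebruch spectral sequence, the kernel of $\mu$ is therefore the image of $H_2(K(A,2);\Omega_4^{SO})=A$.
Here $x\in A$ corresponds to the map $\C P^2\times S^2\to S^2\xrightarrow{x}K(A,2)$, for which $\rho=3x$.
Since $A$ has no $3$-torsion, $\rho$ is injective on the kernel of $\mu$.
\end{proof}

\section{Connected sums along orbits and other six-dimensional $T^3$-manifolds}
\label{sect5}

Suppose that two $T$-manifolds $M_1$, $M_2$ contain orbits with the same isotropy group $H$ and the same slice representation $V$.
Removing the interiors of the tubes $T\times_HD(V)$ and identifying the boundaries gives the {\it connected sum along these orbits}.
We use it when $H$ is a circle, that is, for orbits of type (3) with $m=1$ and for special orbits with coprime parameters.
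The orbit space of the sum is the boundary connected sum of the orbit spaces in the first case, and their interior connected sum in the second.
Two orbits of the same type and parameters can be matched by reparametrizing one action with any automorphism of $T$ that carries one circle to the other.

Suppose that the orbit maps induce surjections $\Lambda\to\pi_1(M_i)$, with kernels $L_i$.
The orbits have codimension four, so van Kampen's theorem shows that the sum has fundamental group
\begin{equation}
\label{pi1}
\Lambda/(L_1+L_2).
\end{equation}

We need two kinds of blocks. Each is the product of a simply connected $5$-dimensional $T^2$-manifold with a rotating circle. So its kernel $L$ is a direct summand of rank two, containing the generators of all isotropy circles.

{\it The blocks $E(m_1,m_2,m_3)=S^5\times S^1$.}
Here $\gcd(m_1,m_2,m_3)=1$, and the $2$-torus $\{t_1^{m_1}t_2^{m_2}t_3^{m_3}=1\}$ acts coordinatewise on $S^5\subset\C^3$. There are no Klein orbits.
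The block $E(1,1,2)$ has $\beta=0$ and three special orbits, two of which have parameters $(1,2)$.
For coprime $m,n\ge1$, the block $E(0,m,n)$ has one special orbit, with parameters $(m,n)$. Its orbit space is the cone over $S^2$, with a single facet, and the edges of $\Sigma$ are radii.

{\it The block $\Wu\times S^1$.}
Regard $\Wu$ as the set of symmetric matrices $A\in SU(3)$, on which the diagonal matrices $t\in SU(3)$ act by $A\mapsto tAt$.
Then $t$ fixes $A$ exactly when $t_it_j=1$ whenever $A_{ij}\ne0$.
The diagonal matrices form one Klein orbit.
If exactly one pair of off-diagonal entries, say $A_{12}=A_{21}$, is nonzero, the isotropy is $\Z_2$ when $A_{11}\ne0$. The matrices of this shape with $A_{11}=0$ form one orbit, whose isotropy is a circle.
All other orbits are free.
So this block has $\beta=0$, one Klein orbit, and three special orbits with parameters $(1,2)$.

\begin{lemma}
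\label{examples}
There are effective $T$-actions on closed simply connected $6$-manifolds as follows.
\begin{enumerate}
\item For each $S^4$-bundle $S$ over $S^2$, a locally standard action with fixed points on $S\#(S^3\times S^3)$.
\item For each $v\ge1$, an action with $v$ Klein orbits, $b_3=2(v+1)$, and $\Gamma$ a theta graph.
\item For $c\ge1$ and $1\le v\le c+1$, a fixed point free action with $v$ Klein orbits and $b_3=2c$.
\item For $c\ge1$, a fixed point free action on a spin manifold with torsion-free homology and $b_3=2c$. For $c\geq2$ there is also such an action on a non-spin manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T$ act on $S^3\times S^3$ by $(t_1z_1,t_2z_2;t_3w_1,w_2)$.
For $j=0,1$, a tube around the circle orbit of $(1,0;0,1)$ is equivariantly $S^1\times D(V_j)$. Here $T$ acts on $S^1$ by $t_1$, and on $V_j=\C^2\oplus\R$ by the characters $t_1^jt_2$ and $t_3$.
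These two identifications give the two framings of the circle.
Replacing the tube by $D^2\times S(V_j)$ creates two fixed points.
As $S^3\times S^3$ is simply connected, the two surgeries give its connected sums with the two $S^4$-bundles over $S^2$.

(2) Sum $v$ copies of $\Wu\times S^1$ in a chain along special orbits, leaving $v+2$ special orbits.
Along one of these, sum with $E(0,1,2)$. Then sum with $S^6$ along an orbit of type (3).
The result is simply connected by \eqref{pi1}, and it has $\beta=k=1$, $l=0$ and $s=v+1$. Now apply \eqref{cformula}.

(3) Sum $v$ copies of $\Wu\times S^1$ and $c+1-v$ copies of $E(1,1,2)$ in a chain, along special orbits with parameters $(1,2)$. There are at least two blocks.
In the first sum, with isotropy circle $\lambda$, the groups $L_i/\Z\lambda$ are rank one summands of $\Lambda/\Z\lambda$. We choose the reparametrization so that they span.
By \eqref{pi1} the result is simply connected.
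It has $\beta=k=l=0$ and $s=3(c+1)-2c=c+3$, and \eqref{cformula} applies.

(4) This construction is known; compare \cite{CG}.
Let $Z=\C P^2\#c\,\overline{\C P}^2$, with an effective circle action.
Let $Y\to Z$ be a principal $T^2$-bundle whose Chern classes form a basis of a rank two summand $U\subset H^2(Z)$.
Then $Y$ is simply connected, $H_2(Y)=\Z^{c-1}$ and $\chi(Y)=0$, so $b_3(Y)=2c$.
Since $H^1(Z)=0$, the circle action lifts to the bundle \cite{HY}, which gives an effective fixed point free $T$-action on $Y$.
The manifold $Y$ is spin exactly when the nonzero class $w_2(Z)$ lies in $U\otimes\Z_2$.
This can always be arranged, and it can be avoided if $c\ge2$.
\end{proof}

\section{Some lemmas on fixed points}
\label{sect6}

We return to the notation of Section \ref{sect2}.
Orient $T$, and orient $Q$ so that the free part of $M$ locally has the product orientation.
By polar coordinates, the oriented representation at a fixed point is determined by the three vectors $\lambda_F$ there, together with the cyclic order of the three facets in $\partial Q$.

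\begin{lemma}
\label{pieces}
There are oriented $T$-manifolds $X_1,\dots,X_h$, each either $S^6$ or quasitoric, with the following properties.
\begin{enumerate}
\item The set of facets of $X_i$ is identified with a subset $\F_i\subset\F$, with the same vectors $\lambda_F$.
\item There is a bijection between the fixed points of $\bigsqcup X_i$ and those of $M$, under which corresponding points lie on the same three facets and have isomorphic oriented tangential representations.
\item The sum map $\bigoplus_iR(\F_i)\to\Z^{\F}$ is split injective.
\end{enumerate}
In particular, $h=0$ if and only if $M^T=\emptyset$.
\end{lemma}

\begin{proof}
For a prime $p$ and $\mathcal G\subset\F$, put $R_p(\mathcal G)=\ker(\Z_p^{\mathcal G}\to\Lambda\otimes\Z_p)$.
This equals $R(\mathcal G)\otimes\Z_p$ if $\mathcal G$ contains the three facets at some vertex.
So (3) holds if, for each $p$, the subspaces $R_p(\F_i)\subset\Z_p^{\F}$ are linearly independent.

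The connected graph $\Gamma_j$ divides its boundary sphere into open disks, and each disk contains exactly one facet meeting $\Gamma_j$.
Let $\Delta_j$ be the dual decomposition of this oriented sphere. Its vertex set $\mathcal G_j$ is the set of facets meeting $\Gamma_j$.
Its $2$-cells are triangles with three distinct vertices, one for each vertex of $\Gamma_j$.

The subspaces $R_p(\mathcal G_j)$ are independent.
Indeed, suppose that $\sum z_j=0$ with $z_j\in R_p(\mathcal G_j)$ not all zero.
Among the $\Gamma_j$ with $z_j\ne0$, choose one which is innermost on its sphere, so that all the others on that sphere lie in one of its complementary disks.
It shares at most one facet $F$ with the others. So $z_j$ is a multiple of $F$, and since $\lambda_F\not\equiv0 \pmod p$ we get $z_j=0$, a contradiction.

Now suppose that two distinct edges of one of our spheres $\Delta$ join the same vertices $F$ and $F'$.
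Cut $\Delta$ along these edges, and in each of the two resulting disks glue the two boundary edges together.
This gives two oriented spheres, between which the triangles of $\Delta$ are divided, and whose vertex sets meet in $\{F,F'\}$.
Since $\lambda_F$ and $\lambda_{F'}$ are independent modulo $p$, the two new subspaces $R_p$ intersect trivially. Both lie in the old one, so independence is preserved.

Each new sphere has fewer triangles than $\Delta$, so after finitely many cuts no multiple edges remain.
Each sphere is then either two triangles glued along their boundaries, or a simplicial complex.
In the first case it is dual to the face structure of $S^6/T$. In the second case it is dual to a simple $3$-polytope, by Steinitz's theorem \cite[Chapter 4]{Zi}.
Let the $X_i$ be the corresponding manifolds with the vectors $\lambda_F$, oriented by the rule used for $M$.
The oriented triangles and their labels have not changed, which gives (1) and (2).
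\end{proof}

The next lemma is the localization formula of \cite{AB}. We need it with coefficients in $\Z_n$, and this is possible because of Lemma \ref{slices}.

\begin{lemma}
\label{localize}
Let $Y$ be a closed oriented $6$-manifold on each component of which $T$ acts effectively, and let $n\ge2$.
Let $S\subset H^*(BT;\Z_n)$ be the multiplicative set generated by the primitive characters.
Then $S$ contains no zero divisors, and for $y\in H_T^6(Y;\Z_n)$ we have
\[
\langle y|_Y,[Y]\rangle=\sum_{x\in Y^T}\frac{y|_x}{\mathrm{eu}_x}\quad\text{in }S^{-1}H^*(BT;\Z_n),
\]
where $\mathrm{eu}_x\in S$ is the equivariant Euler class of $T_xY$.
\end{lemma}

\begin{proof}
After a change of basis, a primitive character is one of the variables of the polynomial ring $H^*(BT;\Z_n)$, so it is not a zero divisor.
For each isotropy group $H\ne T$, Lemma \ref{slices} shows that $\widehat H$ is generated by two elements.
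By the Smith normal form, some primitive character of $T$ is therefore trivial on $H$.
Covering a compact equivariant deformation retract of $Y\setminus Y^T$ by finitely many tubes, we find $\sigma\in S$ which vanishes in $H_T^*(Y\setminus Y^T;\Z_n)$.
Thus $\sigma y=\sum_x(i_x)_!(a_x)$ for some $a_x\in H^*(BT;\Z_n)$, where $i_x$ is the inclusion of $x$.
Restriction to $x$ gives $\sigma\,y|_x=\mathrm{eu}_x\,a_x$, and integration over $Y$ gives $\sigma\langle y|_Y,[Y]\rangle=\sum a_x$.
\end{proof}

\begin{proposition}
\label{key}
Let $X=X_1\#\cdots\#X_h$, with $X=S^6$ if $h=0$.
Then $X$ is $S^6$ or quasitoric, and there is a split injection $\varphi:H_2(X)\to G=H_2(M)$ satisfying \eqref{match}.
\end{proposition}

\begin{proof}
The first statement follows from Section \ref{sect4.1}.
A point of $M_F$ gives a map $BT_F\to M_T$. Let $[F]\in H_2(M_T)$ be the image of $\lambda_F\in H_2(BT_F)$.
It does not depend on the point, since $M_F$ is connected.
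The class $[F]$ projects to $\lambda_F\in\Lambda$ and satisfies $w_2^T([F])=1$.
The equivariant Thom class of $M_{F'}$ takes the value $1$ on $[F]$ if $F'=F$, and $0$ otherwise.
So $F\mapsto[F]$ is a split injection $\Z^{\F}\to H_2(M_T)$.
The same construction for $X_i$ gives the identification \eqref{RG}, and we obtain homomorphisms
\[
\varphi_i:H_2((X_i)_T)=\Z^{\F_i}\longrightarrow H_2(M_T)
\]
which preserve $w_2^T$ and the projections to $\Lambda$.
By \eqref{borel} and Lemma \ref{pieces}(3), they restrict to a split injection $\varphi:H_2(X)=\bigoplus R(\F_i)\to G$ preserving $w_2$.

Choose a retraction $r:H_2(M_T)\to G$.
Let $u:M_T\to K(G,2)$ and $u_i:(X_i)_T\to K(G,2)$ induce $r$ and $r\varphi_i$ on $H_2$.
Their restrictions to $M$ and $X_i$ are $\mathrm{id}$ and $\varphi|_{H_2(X_i)}$.
At corresponding fixed points, $u$ and $u_i$ restrict to maps $BT\to K(G,2)$.
Both send $\lambda_F$ to $r[F]$ for the three facets at the point, so they are homotopic.
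The equivariant Euler and Pontryagin classes at these points also agree, by Lemma \ref{pieces}(2).

Apply Lemma \ref{localize} to the classes $u^*\theta$ and $u_i^*\theta$, for $\theta\in H^6(K(G,2);\Z_n)$. The sums over the fixed points coincide, so
\[
\langle\theta,\mu(M,\mathrm{id})\rangle=\sum_i\langle\theta,\mu(X_i,\varphi)\rangle=\langle\theta,\mu(X,\varphi)\rangle .
\]
Applying it to $p_1^T\,u^*\theta$ and $p_1^T\,u_i^*\theta$, for $\theta\in H^2(K(G,2);\Z_n)$, gives the same equality for $\rho$.
The homology groups of $K(G,2)$ are finitely generated, so their elements are separated by cohomology classes with coefficients in the groups $\Z_n$.
This proves \eqref{match}.
\end{proof}

\section{Proof of main theorem}
\label{sect7}

We first prove the necessity in Theorem \ref{main}, in a more precise form.

\begin{theorem}
\label{precise}
Let $T$ act effectively on a closed simply connected $6$-manifold $M$.
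Then $M$ is diffeomorphic to \eqref{form}, where $X=X_1\#\cdots\#X_h$ is given by Lemma \ref{pieces}, $v$ is the number of Klein orbits, and
\[
c=2\beta+s+l+k-3,\qquad a=c+h-1 .
\]
\end{theorem}

\begin{proof}
By Propositions \ref{homology} and \ref{key}, Proposition \ref{recognize} applies, and only $a$ remains to be computed.
Counting fixed points gives $\chi(M)=\sum\chi(X_i)=2h+2b_2(X)$.
On the other hand, $\chi(M)=2+2(b_2(X)+a)-2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Necessity.}
If there is a fixed point, then $h\ge1$ and so $a\ge c$.
If there is none, then $h=0$, so $X=S^6$ and $c=a+1$.
The bounds on $v$ are Corollary \ref{bound}.

\smallskip
{\it Uniqueness.}
Let $Y$ be of the form \eqref{form}. The numbers $c$ and $v$ are read off from $H_*(Y)$.
The triple cup product on $H^2(X)$ has zero radical, because $H^4(X)$ is spanned by products.
So the radical of the triple cup product on $H^2(Y)=H^2(X)\oplus\Z^a$ is $\Z^a$.
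The form given by $p_1(Y)$ vanishes on this radical, and the quotient is $H^2(X)$ with its triple cup product and $p_1$.
The class $w_2(X)$ is determined by Wu's formula $w_2\,xy=x^2y+xy^2 \pmod 2$.
By Theorem \ref{jupp}, $X$ is determined by $Y$.
Conversely, by Lemma \ref{null}, Proposition \ref{recognize} applies to $Y$ and the inclusion $H_2(X)\to H_2(Y)$.
It shows that the diffeomorphism type of $Y$ depends only on $X,a,c,v$ and on whether $Y$ is spin.

\smallskip
{\it Sufficiency in} (1).
Recall that connected sums of torus manifolds are torus manifolds.
If $v=0$ and $c\le a$, then \eqref{form} is the sum of $X$, the manifolds $S_i\#(S^3\times S^3)$ for $i\le c$, and the $S_i$ for $i>c$. So Lemma \ref{examples}(1) applies.
If $v\ge1$, let $P$ be the manifold of Lemma \ref{examples}(2).
Its graph is a theta graph, so it has $h=1$ and $X_1=S^6$. By Theorem \ref{precise},
\[
P\cong(v+1)(S^2\times S^4)\,\#\,(v+1)(S^3\times S^3)\,\#\,vW .
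\]
Here the types of the bundles are irrelevant, by the uniqueness statement.
For $a\ge c\ge v+1$, the manifold \eqref{form} is therefore the sum of $P$ with a manifold from the case $v=0$.

\smallskip
{\it Sufficiency in} (2).
By Theorem \ref{precise}, the manifolds of Lemma \ref{examples}(3) and (4) have the form \eqref{form} with $X=S^6$ and $a=c-1$.
They realize every pair $(c,v)$ with $c\ge1$ and $0\le v\le c+1$.
If $v>0$, the manifold \eqref{form} is never spin, and if $v=a=0$ it is always spin.
In the remaining case Lemma \ref{examples}(4) provides both possibilities.
By uniqueness, every manifold listed in (2) is realized.
\end{proof}

The actions constructed for $v=0$ in (1) are locally standard, and a locally standard action has no Klein orbits. Hence we also have the following.

\begin{corollary}
Let $M$ be a closed simply connected $6$-manifold with an effective $T^3$-action.
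Then the torsion of $H_*(M)$ is annihilated by $2$, and it vanishes if $M$ is spin.
If the action has a fixed point, then $M$ admits a locally standard torus manifold structure if and only if $H_*(M)$ is torsion-free.
\end{corollary}

\section{Equivariant decompositions}
\label{sect8}

In this last section we prove the three parts of Theorem \ref{equiv}.

\begin{proof}[Proof of Theorem \ref{equiv}(1)]
The manifolds of Theorem \ref{kuroki} have $b_3=0$.
Conversely, if $b_3(M)=0$, then $\chi(M)>0$, so there is a fixed point.
Corollary \ref{bound} gives $v=0$, so $H^{odd}(M)=0$ by Proposition \ref{homology}. Now Theorem \ref{kuroki} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}(2)]
Here $Q$ is a smooth manifold with corners.
We use the theorem of Karshon and Kuroki \cite{KK} (see also \cite{Wi2}) that a locally standard $T$-manifold is determined, up to equivariant diffeomorphism, by its orbit space as a manifold with corners, the circles of its facets, and a class in the second cohomology of the orbit space with coefficients in $\Lambda$.

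Let $D\subset Q$ be a smooth properly embedded disk, transverse to $\partial Q$, whose boundary lies in the interior of a facet $F$.
It separates $Q$. Since $H^2(D)=0$, we have $\pi^{-1}(D)\cong T\times_{T_F}S(\C\oplus\R^2)$.
Cutting along $\pi^{-1}(D)$ and attaching two tubes expresses $M$ as a connected sum along $2$-dimensional orbits.
The orbit spaces of the summands are the two sides of $D$, with $D$ becoming part of a facet.

We make three series of such cuts.
First, fix a boundary sphere containing a vertex, and join each other boundary sphere to it by an arc between interior points of facets, the arcs being disjoint.
The frontier of a regular neighbourhood of such a sphere and its arc is a disk which cuts off $S^2\times[0,1]$.
What remains is a ball, by the Poincar\'e conjecture.
Second, in each piece $S^2\times[0,1]$, the graph $\Gamma$ lies on one boundary sphere. If it is nonempty, a boundary-parallel disk cuts off a ball carrying all of it.
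Third, if the graph on a ball is disconnected, then some facet contains a circle separating the graph, and we cut along a disk bounded by this circle.

In the end each piece is either $S^2\times[0,1]$ with empty graph, or a ball with a nonempty connected graph.
If the graph is a circle, the summand is $S^5\times S^1$ by the theorem just quoted, with $T^2$ rotating two of the coordinates of $S^5\subset\C^3$.
If the graph has vertices, then all faces are acyclic. So the summand has $H^{odd}=0$, by the theorem of Masuda and Panov \cite{MP} that a locally standard torus manifold with acyclic faces has no odd degree cohomology.
Its fundamental group is generated by loops in a free orbit, and these contract to a fixed point.
Hence Theorem \ref{kuroki} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}(3)]
Let $\lambda_1,\lambda_2,\lambda_3$ be the vectors of the facets of $S^6$.
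Parametrize the action on $E(0,2,3)$ so that its facet has the vector $\lambda_1$ and its special orbit has the circle $\lambda_2+\lambda_3$.
Sum these two manifolds along an orbit of type (3).
The orbit space is a ball, in which $\Sigma$ is an unknotted properly embedded arc, made of two edges labelled $2$ and $3$.

We tie $J$ into this arc, in the manner of knot surgery \cite{FS}.
Let $N=D^2\times S^1$ be a tubular neighbourhood of a meridian of the arc. Its preimage is $T\times N$.
Replace $N$ by the exterior $E_J$ of $J$, so that the meridian of $J$ goes to a zero-framed parallel of the core of $N$ and the longitude goes to $\partial D^2$. Correspondingly, replace $T\times N$ by $T\times E_J$.
We obtain a torus manifold $M_J$ whose orbit space is a ball, with $\Sigma$ knotted by $J$.
Its space of free orbits has fundamental group $\pi_1(S^3\setminus J)$.

The non-free orbits have codimension at least two in $M_J$, and a free orbit contracts to a fixed point. So $\pi_1(M_J)$ is a quotient of the knot group.
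In this quotient a meridian $\gamma$ of $J$ satisfies $\gamma^2=\gamma^3=1$, because these powers are represented by meridians of the submanifolds over the two edges.
Since $\gamma$ normally generates the knot group, $M_J$ is simply connected.
It has $\beta=k=s=h=1$ and $l=v=0$. By Theorem \ref{precise}, $M_J\cong S\#(S^3\times S^3)$ for some $S^4$-bundle $S$ over $S^2$.

Suppose that $M_J$ is spin. By \eqref{borel}, $w_2^T$ then factors through a homomorphism $\omega:\Lambda\to\Z_2$.
If a circle $\lambda$ fixes a point, $\omega(\lambda)$ is the sum of its weights there, modulo $2$.
The facets give $\omega(\lambda_2)=\omega(\lambda_3)=1$. The special orbit has weights $2$ and $3$, so it gives $\omega(\lambda_2+\lambda_3)=1$.
This is impossible, so $S=S^2\tw S^4$.

Finally, suppose that $M_J=M_1\#M_2$ equivariantly, at fixed points.
Both summands are simply connected torus manifolds, and one of them, say $M_1$, has $b_3=2$.
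By Theorem \ref{main}(1), $b_2(M_1)\ge1$, so $b_2(M_2)=b_3(M_2)=0$.
By part (1), $M_2$ is $S^6$ with a linear action, and the sum is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, {\it The moment map and equivariant cohomology}, Topology {\bf 23} (1984), 1--28.

\bibitem{Br} G. E. Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BP} V. M. Buchstaber and T. E. Panov, {\it Toric topology}, Amer. Math. Soc., 2015.

\bibitem{CG} D. Corro and F. Galaz-Garc\'{\i}a, {\it Positive Ricci curvature on simply-connected manifolds with cohomogeneity-two torus actions}, arXiv:1609.06125.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, {\it Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. {\bf 62} (1991), 417--451.

\bibitem{ES} C. Escher and C. Searle, {\it Non-negatively curved $6$-manifolds with almost maximal symmetry rank}, arXiv:1612.01962.

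\bibitem{Fi} R. Fintushel, {\it Classification of circle actions on $4$-manifolds}, Trans. Amer. Math. Soc. {\bf 242} (1978), 377--390.

\bibitem{FS} R. Fintushel and R. J. Stern, {\it Knots, links, and $4$-manifolds}, Invent. Math. {\bf 134} (1998), 363--400.

\bibitem{GS} F. Galaz-Garc\'{\i}a and C. Searle, {\it Non-negatively curved $5$-manifolds with almost maximal symmetry rank}, arXiv:1111.3183.

\bibitem{Go} F. J. Gozzi, {\it Low dimensional polar actions}, arXiv:1407.0638.

\bibitem{HM} A. Hattori and M. Masuda, {\it Theory of multi-fans}, Osaka J. Math. {\bf 40} (2003), 1--68.

\bibitem{HY} A. Hattori and T. Yoshida, {\it Lifting compact group actions in fiber bundles}, Japan. J. Math. {\bf 2} (1976), 13--25.

\bibitem{Ju} P. E. Jupp, {\it Classification of certain $6$-manifolds}, Proc. Cambridge Philos. Soc. {\bf 73} (1973), 293--300.

\bibitem{KK} Y. Karshon and S. Kuroki, {\it Classification of locally standard torus actions}, arXiv:2507.15004.

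\bibitem{Kr} M. Kreck, {\it Surgery and duality}, Ann. of Math. {\bf 149} (1999), 707--754.

\bibitem{Ku} S. Kuroki, {\it An Orlik-Raymond type classification of simply connected six-dimensional torus manifolds with vanishing odd degree cohomology}, arXiv:1305.3174.

\bibitem{MP} M. Masuda and T. Panov, {\it On the cohomology of torus manifolds}, Osaka J. Math. {\bf 43} (2006), 711--746.

\bibitem{Mc} D. McGavran, {\it $T^3$-actions on simply connected $6$-manifolds. I}, Trans. Amer. Math. Soc. {\bf 220} (1976), 59--85.

\bibitem{MO} D. McGavran and H. S. Oh, {\it Torus actions on $5$- and $6$-manifolds}, Indiana Univ. Math. J. {\bf 31} (1982), 363--376.

\bibitem{MY} D. Montgomery and C. T. Yang, {\it Groups on $S^n$ with principal orbits of dimension $n-3$}, Illinois J. Math. {\bf 4} (1960), 507--517.

\bibitem{Oh} H. S. Oh, {\it $6$-dimensional manifolds with effective $T^4$-actions}, Topology Appl. {\bf 13} (1982), 137--154.

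\bibitem{OR} P. Orlik and F. Raymond, {\it Actions of the torus on $4$-manifolds. I}, Trans. Amer. Math. Soc. {\bf 152} (1970), 531--559.

\bibitem{Pa} P. S. Pao, {\it Nonlinear circle actions on the $4$-sphere and twisting spun knots}, Topology {\bf 17} (1978), 291--296.

\bibitem{Wa} C. T. C. Wall, {\it Classification problems in differential topology. V. On certain $6$-manifolds}, Invent. Math. {\bf 1} (1966), 355--374.

\bibitem{Wi1} M. Wiemeler, {\it Exotic torus manifolds and equivariant smooth structures on quasitoric manifolds}, arXiv:1110.1168.

\bibitem{Wi2} M. Wiemeler, {\it Smooth classification of locally standard $T^k$-manifolds}, arXiv:2011.10460.

\bibitem{Zh} A. V. Zhubr, {\it Closed simply connected $6$-manifolds: proofs of classification theorems}, St. Petersburg Math. J. {\bf 12} (2001), 605--680.

\bibitem{Zi} G. M. Ziegler, {\it Lectures on polytopes}, Springer, 1995.

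\end{thebibliography}

\end{document}
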